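# Strong approximation and second-order shape of random lattice zonotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Marchal obtained a central limit theorem for finitely many tangent points of a uniform random lattice zonotope, and a functional version in dimension 2. We couple the whole boundary with an explicit Gaussian field, in every dimension and every cone. The uniform error is $O(\sqrt{n\log n})$, and no coupling achieves $o(\sqrt n)$. We also find the second-order term in the limit shape theorem. It is Gaussian in the plane, while in higher dimensions it is deterministic and comes from the rational facets of the cone. Finally, for convex lattice polygons in a square, we find the exact scale and the limit law of the distances to the sides.

## 1. Results

### 1.1 Setting

Let $d\ge2$. Let $C\subset\mathbb R^d$ be a convex cone containing $0$, with nonempty interior, whose closure contains no line. A *lattice zonotope in $C$* is a sum $T=\sum_y\omega(y)[0,y]$. Here $y$ runs over the primitive integer vectors of $C$, and $\omega$ has finite support and values in $\mathbb Z_{\ge0}$. The set $T$ determines $\omega$. Its *endpoint* is $\sum_y\omega(y)y$.

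Let $k$ lie in a fixed compact subset of $\operatorname{int}C$, and let $n$ be large with $nk\in\mathbb Z^d$. Let $T_n$ be uniform among the lattice zonotopes in $C$ with endpoint $nk$. Implicit constants, and constants $c,K>0$, depend only on $C$ and the compact set. Put
$$f_u(x)=x\,\mathbf 1\{u\cdot x\ge0\},\qquad \chi_u(x)=(u\cdot x)_+,\qquad X_n(u)=\sum_y\omega(y)f_u(y).$$
Thus $X_n(u)$ is the tangent point of $T_n$ with outer normal $u$, and $h_n(u)=u\cdot X_n(u)$ is the support function. We write $\|\cdot\|$ for the supremum over $u\in S^{d-1}$, and $m(f)$ for $\int f\,dm$.

There is a unique $a$ in the interior of the dual cone with $\int_Cxe^{-a\cdot x}dx=k$ [BBL, §§3–4]. It is smooth in $k$ by the inverse function theorem. Define
$$\mu(dx)=\mathbf 1_Ce^{-a\cdot x}dx,\qquad \Gamma=\mu(xx^{\mathsf T}),\qquad \Gamma_u=\mu(f_ux^{\mathsf T}),$$
$$c_d=\frac{\zeta(d+1)}{\zeta(d)},\qquad \beta=\Big(\frac{c_d}n\Big)^{\frac1{d+1}},\qquad N=n\beta=c_d\beta^{-d},\qquad \sigma=\frac{\sqrt N}\beta\asymp n^{\frac{d+2}{2(d+1)}} .$$
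Let $T_0$ be the convex body with support function $h_0(u)=\mu(\chi_u)$. Let $W$ be Gaussian white noise with control measure $\mu$, and set
$$G(u)=W(f_u)-\Gamma_u\Gamma^{-1}W(x).$$
We have $\mathbb E|G(u)-G(v)|^2\le\mu(|f_u-f_v|^2)\lesssim|u-v|$ on the sphere. By Kolmogorov's criterion, $G$ has a version whose $\frac14$-Hölder norm has expectation $O(1)$.

### 1.2 Previous results

Bárány, Bureaux and Lund [BBL] proved that the Hausdorff distance $d_H(T_n/n,T_0)$ tends to $0$ in probability. The planar case goes back to Bárány, Sinai and Vershik [Ba, Si, Ve].

The strongest fluctuation results I know are those of Buffière and Marchal [BM].

* In every dimension, the finite-dimensional marginals of $(X_n-\mathbb EX_n)/\sigma$ are asymptotically Gaussian (their Theorem 1 and Proposition 4).
* For the planar quadrant, the convergence is functional, with no rate. They explicitly leave the functional theorem for $d\ge3$ open (their §4).
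* A uniform convex lattice polygon in $[-n,n]^2$ is at distance $o(n^{2/3})$ from each side, and its fluctuations are Gaussian on the scale $n^{2/3}$ (their Theorem 2).

Bodini and Buffière [BB] give sharp enumeration of zonotopes in a cube and a central limit theorem for their graph diameter. Morin [Mo] proves analogues of our planar limit laws for a different model, independent points conditioned to be in convex position.

### 1.3 New results

**Theorem 1.** (a) *There is a coupling of $T_n$ and $G$ such that*
$$\mathbb E\,\|X_n-\mathbb EX_n-\sigma G\|\le K\sqrt{n\log n}.$$
*In particular, for fixed $k$, $(X_n-\mathbb EX_n)/\sigma$ converges in law to $G$ for the uniform norm, in every dimension.*

(b) *For every coupling and every deterministic function $x_n:S^{d-1}\to\mathbb R^d$,*
$$\mathbb E\,\|X_n-x_n-\sigma G\|\ge c\sqrt n .$$

Evaluating at finitely many directions gives the central limit theorem of [BM]. If $u^\perp$ meets $\operatorname{int}C$, the covariance of $G(u)$ is $(\Gamma_u^{-1}+\Gamma_{-u}^{-1})^{-1}$.

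**Corollary.** *For fixed $k$, $(\operatorname{vol}T_n-\mathbb E\operatorname{vol}T_n)/(n^{d-1}\sigma)$ converges in law to a nondegenerate centred Gaussian.*

Next we centre at the limit shape. A *rational facet* of $C$ is a $(d-1)$-dimensional face with an integer normal. Give each rational facet the Lebesgue measure for which the integer points of its span have covolume 1. Let $\varsigma_0$ be the sum of these measures, and $\varsigma=e^{-a\cdot x}\varsigma_0$. For $d\ge3$ put
$$\Delta(u)=\kappa_d\big[\varsigma(\chi_u)-u^{\mathsf T}\Gamma_u\Gamma^{-1}\varsigma(x)\big],\qquad \kappa_d=\frac{\zeta(d)^2}{2\zeta(d-1)\zeta(d+1)} .$$

**Theorem 2.** *Let $C$ be closed and $k$ fixed. In law, for the uniform norm,*
$$\frac{h_n(u)-nh_0(u)}{N}\longrightarrow\begin{cases}c_2^{-1/2}\,u\cdot G(u),&d=2,\\ \Delta(u),&d\ge3.\end{cases}$$
*Hence $\beta^{-1}d_H(T_n/n,T_0)$ converges in law to the norm of the right-hand side. This norm is almost surely positive if $d=2$ or $C$ has a rational facet. Otherwise it is zero.*

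For the orthant, the exact rate in the limit shape theorem is therefore $n^{-1/(d+1)}$ in every dimension.

Finally, let $\mathcal P_n$ be a uniform convex lattice polygon in $[-n,n]^2$. Use the notation above with $C=\{x_1>0,\ x_2\ge0\}\cup\{0\}$ and $k=(1,1)$. Let $\mathsf R$ be the rotation by $\pi/2$. For $i\in\mathbb Z/4\mathbb Z$, write the leftmost lowest vertex of $\mathsf R^{-i}\mathcal P_n$ as $(t_i,-n+g_i)$. So $g_i$ is the distance from $\mathcal P_n$ to the $i$-th side.

Let $Y_i(u)$ be this vertex plus the sum of the counterclockwise edge vectors $y\in C$ of $\mathsf R^{-i}\mathcal P_n$ with $u\cdot y\ge0$. For $u_1\ge0\ge u_2$, it is a tangent point with normal $u$.

**Theorem 3.** *The vector $(\beta g_i,\ t_i/\sigma)_i$ converges in law to $(s_i,r_i)_i$, with density proportional to*
$$\exp\Big(-2\sum_is_i-\frac13\sum_i(2r_i^2+r_ir_{i+1})\Big),\qquad s_i\ge0,\ r_i\in\mathbb R.$$
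*Jointly with this, and uniformly in $u$,*
$$\frac{Y_i(u)-(0,-n)-\mathbb EX_n(u)}\sigma\longrightarrow\binom{r_i}0+\Gamma_u\Gamma^{-1}\binom{-r_i}{r_{i+1}}+G_i(u),$$
*where the $G_i$ are independent copies of $G$, independent of $(s,r)$.*

So the distances to the sides are of order $n^{1/3}$ and are asymptotically independent exponentials. The density of $r$ differs from the one printed in the arXiv version of [BM, Theorem 2(ii)], and corrects it.

Two points remain open: the factor $\sqrt{\log n}$ in Theorem 1, and the exact order of $d_H$ when $d\ge3$ and there is no rational facet.

**Method.** We use the Boltzmann model of [Si, BBL] in Poisson form, at the exact saddle point. This choice matters for $d\ge3$: with the parameter $a$ used in [BM], the mean endpoint can miss $nk$ by much more than $\sigma$ (see (17)). We remove the conditioning by coupling a Doob transform with the free process. We then compare lattice and continuous noise through Haar expansions, in the spirit of [KMT, R1]. No result of [BM] is used.

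## 2. Lattice sums

Let $B=C\cap\{a\cdot x=1\}$. Let $\hat B\supset B$ be a half-open cube of side $\asymp1$ in the same hyperplane, and let $\hat C$ be the cone over $\hat B$. Write $x=rz$ with $r=a\cdot x\asymp|x|$ and $z\in\hat B$. For $b$ in a small fixed ball around $a$, put
$$\hat\lambda_b=\sum_{y\in\mathbb Z^d\cap\hat C\setminus\{0\}}\frac{e^{-\beta b\cdot y}}{\gcd(y)}\,\delta_{\beta y},\qquad \hat\mu_b=\mathbf 1_{\hat C}\,e^{-b\cdot x}dx .$$
Let $\lambda_b$ be the restriction of $\hat\lambda_b$ to $C$. Counting lattice points gives
$$\hat\lambda_b(e^{c|x|})\lesssim N.\tag1$$

**Lemma 1.** *Let $f$ be positively homogeneous of degree $p\in\{1,2,3,4\}$ and $O(1)$-Lipschitz on the unit ball. Let $D\subset\hat C$ be a convex cone whose base $D\cap\hat B$ has diameter at most $\ell$, where $\beta\le\ell\lesssim1$. Then*
$$|\hat\lambda_b(f\mathbf 1_D)-N\hat\mu_b(f\mathbf 1_D)|\lesssim N\beta\,\ell^{d-2}.$$

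*Proof.* Put $F=fe^{-b\cdot x}$ and
$$\operatorname{Err}_F(h)=\sum_{y\in D\cap\mathbb Z^d}F(hy)-\int_DF(hx)\,dx.$$
We first show that, for all $h>0$,
$$|\operatorname{Err}_F(h)|+h|\operatorname{Err}_F'(h)|\lesssim h^{-1}(1+\ell/h)^{d-2}.\tag2$$
For $h\ge1$ we have $|\operatorname{Err}_F(h)|\lesssim h^{-d}$, since $F(0)=0$.

For $h<1$, use the unit cubes centred at lattice points. The part of $D$ in a ball of radius $R\ge1$ about $0$ is convex. It lies in a box with one side $O(R)$ and the other sides $O(\ell R)$. So it contains $O(R^d\ell^{d-1})$ cubes. By Steiner's formula and monotonicity of intrinsic volumes, its boundary meets $O(R(1+\ell R)^{d-2})$ cubes.

A cube centred at $y$ contributes $O(he^{-ch|y|})$ if it lies in $D$, and $O(e^{-ch|y|})$ if it meets $\partial D$. Summing over shells of width $1/h$ gives the bound for $\operatorname{Err}_F$. The same argument applies to $F^*=(p-b\cdot x)F$, and $h\operatorname{Err}_F'=\operatorname{Err}_{F^*}$. This proves (2).

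Define $\gamma$ by $1/q=\sum_{j\mid q}\gamma(j)$. Then $|\gamma|\le1$ and $\sum\gamma(j)j^{-s}=\zeta(s+1)/\zeta(s)$ for $s>1$. Therefore
$$\hat\lambda_b(f\mathbf 1_D)-N\hat\mu_b(f\mathbf 1_D)=\sum_{j\ge1}\gamma(j)\operatorname{Err}_F(j\beta).\tag3$$
We use Möbius cancellation, as for the discrepancy of Farey points [Ni]. By the prime number theorem with its classical error term, the Mertens function satisfies $M(t)=O(t/\log^22t)$. Hence
$$\sum_{j\le t}\gamma(j)=\sum_{i\le t}\frac{M(t/i)}i=O\Big(\frac t{\log^22t}\Big).$$
For $h=t\beta$ with $t\ge1$, the right side of (2) is $O(N\beta\ell^{d-2}/t)$. Partial summation gives, for $J\ge1$,
$$\Big|\sum_{j>J}\gamma(j)\operatorname{Err}_F(j\beta)\Big|\lesssim N\beta\ell^{d-2}\int_J^\infty\frac{dt}{t\log^22t}=\frac{N\beta\ell^{d-2}}{\log2J}.\tag4$$
Take $J=1$ and use (2) for the term $j=1$. ∎

**The saddle point.** Consider the strictly convex function $b\mapsto N^{-1}\lambda_b(1)+b\cdot k$. By Lemma 1, its gradient at $a$ is $O(\beta)$ and its Hessian is $\Gamma+O(\beta+|b-a|)$. So it has a unique critical point, within $O(\beta)$ of $a$. From now on $b$ is this point, $\lambda=\lambda_b$ and $\hat\lambda=\hat\lambda_b$. Thus
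$$\lambda(x)=Nk,\qquad|b-a|\lesssim\beta,\qquad\lambda(f_ux^{\mathsf T})=N(\Gamma_u+O(\beta)).\tag5$$
If $b',b''$ are within $O(\beta)$ of $a$, differentiation in the parameter and Lemma 1 give
$$\lambda_{b'}(f_u)-\lambda_{b''}(f_u)=-N\Gamma_u(b'-b'')+O(N\beta^2).\tag6$$
These estimates are uniform in $u$. They include $u=a$, for which $f_u=x$ on $C$ and $\Gamma_u=\Gamma$.

## 3. The Poisson model

Let $\Pi$ be a Poisson process with intensity $\lambda$. For primitive $y\in C$ put $\omega(y)=\sum_jj\,\Pi(\{j\beta y\})$. These variables are independent. With $q=e^{-\beta b\cdot y}$,
$$\mathbb E s^{\omega(y)}=\exp\sum_j\frac{q^j(s^j-1)}j=\frac{1-q}{1-qs}.$$
So a zonotope with endpoint $m$ has probability proportional to $e^{-\beta b\cdot m}$. Let $\Pi^*$ be $\Pi$ conditioned on $\Pi(x)=Nk$. Its zonotope is uniform, and
$$X_n(u)=\beta^{-1}\Pi^*(f_u).\tag7$$

Give the points independent uniform times in $[0,1]$. Let $p_s(z)$, for $z\in\beta\mathbb Z^d$, be the probability that the points of $\Pi$ with time at most $s$ sum to $z$. Write $\partial_ip(z)=(p(z-\beta e_i)-p(z))/\beta$.

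**Lemma 2.** *For $N^{-1/2}\le s\le1$, $\tau=\sqrt{sN}$ and every multi-index $\alpha$ with $|\alpha|\le2$,*
$$|\partial^\alpha p_s(z)|\lesssim\beta^d\tau^{-d-|\alpha|}e^{-|z-sNk|/\tau}.\tag8$$
*Moreover, if $\phi_\Gamma$ is the density of $\mathcal N(0,\Gamma)$, then*
$$\sup_z\big|\sigma^dp_1(z)-\phi_\Gamma\big((z-Nk)/\sqrt N\big)\big|\to0.\tag9$$

*Proof.* We claim that, for $|\eta|\le c$ and $|\xi|_\infty\le\pi/\beta$,
$$\lambda\big(e^{\eta\cdot x}(1-\cos\xi\cdot x)\big)\gtrsim N\min(1,|\xi|^2).\tag{10}$$
Fix a ball in $\operatorname{int}C$, and let $A$ be the set of its points $\beta y$ with $y$ primitive. Primitive vectors have density $1/\zeta(d)>1/2$. Hence there is $\delta>0$ such that $|A\cap(A-v)|\gtrsim N$ for all $v\in\beta\mathbb Z^d$ with $|v|\le\delta$. Sum the inequality
$$1-\cos\xi\cdot v\le2(1-\cos\xi\cdot x)+2(1-\cos\xi\cdot(x+v))$$
over $x\in A\cap(A-v)$. This shows that the left side of (10) is $\gtrsim N(1-\cos\xi\cdot v)$. Choose $i$ with $|\xi_i|$ maximal and take $v=\beta\lfloor\beta^{-1}\min(\delta,\pi/|\xi_i|)\rfloor e_i$. This proves (10).

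For $|\eta|\le1/\tau$ and $\theta=\eta+\mathrm i\xi$, Fourier inversion gives
$$p_s(z)=\Big(\frac\beta{2\pi}\Big)^d\int_{|\xi|_\infty\le\pi/\beta}\exp\big(s\lambda(e^{\theta\cdot x}-1)-\theta\cdot z\big)\,d\xi .$$
By (1), $s\lambda(e^{\eta\cdot x}-1-\eta\cdot x)=O(1)$. By (10), the modulus of the integrand is therefore
$$\lesssim\exp\big(-\eta\cdot(z-sNk)-c\tau^2\min(1,|\xi|^2)\big).$$
Each $\partial_i$ multiplies the integrand by $(e^{\beta\theta_i}-1)/\beta=O(\tau^{-1}+|\xi|)$. The region $|\xi|>1$ is negligible because $\tau^2\ge\sqrt N$. Taking $\eta$ of length $1/\tau$ in the direction of $z-sNk$ gives (8).

For (9), take $\eta=0$ and $\xi=w/\sqrt N$. By (1) and (5),
$$\lambda(e^{\mathrm i\xi\cdot x}-1-\mathrm i\xi\cdot x)=-\tfrac12w^{\mathsf T}\Gamma w+O(\beta|w|^2+N^{-1/2}|w|^3).$$
Dominated convergence, justified by (10), finishes the proof. ∎

In particular $p_1(Nk)\asymp\sigma^{-d}$. This has the following consequence.

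**Bounded density.** On a time interval $I$ of length at most $1/2$, the law of $\Pi^*$ has density at most $\sup p_{1-|I|}/p_1(Nk)=O(1)$ with respect to the law of $\Pi$. Splitting $[0,1]$ into halves gives
$$\mathbb E\,\Pi^*(|g|)\lesssim\lambda(|g|),\qquad\mathbb E|(\Pi^*-\lambda)(g)|\lesssim\lambda(|g|^2)^{1/2}.\tag{11}$$

**A finite set of directions.** The set $\{x\in\beta\mathbb Z^d:|x|\le\log^2n\}$ has $n^{O(1)}$ points, so half-spaces cut out $n^{O(1)}$ subsets of it. Hence there is $U\subset S^{d-1}$, of size $n^{O(1)}$ and containing $a/|a|$, with the following property. Every $u\in S^{d-1}$ has some $u'\in U$ with $|u-u'|\le n^{-4}$ and $f_u=f_{u'}$ on that set. Write $\|\cdot\|_U$ for the maximum over $U$.

We use three standard maximal inequalities.

**(M1)** A centred Gaussian family indexed by $U$, with variances at most $v$, has $\mathbb E\|\cdot\|_U\lesssim\sqrt{v\log n}$.

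**(M2)** Let $\Pi'$ be Poisson with intensity $\lambda'\le\hat\lambda$. Suppose that $|g_u(x)|\lesssim|x|$ and $\lambda'(|g_u|^2)\le v$, where $v\ge\log^5n$. Then $\mathbb E\|(\Pi'-\lambda')(g_u)\|_U\lesssim\sqrt{v\log n}$.

Indeed, by (1), discarding the region $|x|>\log^2n$ costs $O(1)$. Each coordinate $Y$ of what remains satisfies $\mathbb Ee^{\pm tY}\le e^{Kt^2v}$ for $t=\sqrt{(\log n)/v}$. Sum over coordinates and apply Jensen's inequality.

**(M3)** For independent centred vectors $Y_i$ indexed by $U$,
$$\mathbb E\Big\|\sum_iY_i\Big\|_U^2\lesssim\log n\sum_i\mathbb E\|Y_i\|_U^2 .$$
For a space-time Poisson measure $\mathcal M$ with intensity $\mathfrak m$ and a predictable integrable $H$,
$$\mathbb E\Big\|\int H\,d(\mathcal M-\mathfrak m)\Big\|_U^2\lesssim\log n\ \mathbb E\int\|H\|_U^2\,d\mathfrak m .$$

This is Nemirovski's argument; see [DGVW]. For $q\ge2$, the function $\Phi=\|\cdot\|_{\ell^q}^2$ satisfies $\Phi(v+w)\le\Phi(v)+\Phi'(v)w+(q-1)\Phi(w)$. Take $q=\log n$, so that $\Phi\asymp\|\cdot\|_U^2$. Then use induction in the first case and Itô's formula in the second.

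## 4. Removing the conditioning

Put $A_u=\lambda(f_ux^{\mathsf T})\lambda(xx^{\mathsf T})^{-1}$ and $g_u=f_u-A_ux$. By (5),
$$A_u=\Gamma_u\Gamma^{-1}+O(\beta),\qquad\lambda(g_ux^{\mathsf T})=0,\qquad(\Pi^*-\lambda)(f_u)=(\Pi^*-\lambda)(g_u).\tag{12}$$

**Proposition 3.** *There is a coupling with $\mathbb E\|\Pi^*(g_u)-\Pi(g_u)\|_U\lesssim N^{1/4}\sqrt{\log n}$.*

*Proof.* Let $Z_t$ be $Nk$ minus the sum of the points of $\Pi^*$ strictly before time $t$. The conditioned process is a Doob transform. At time $t$, a point $x$ arrives at rate $\lambda(\{x\})\rho_t(x)$, where
$$\rho_t(x)=\frac{p_{1-t}(Z_t-x)}{p_{1-t}(Z_t)} .$$
Up to time $t_0=1-N^{-1/2}$, this is a chain with finitely many states and bounded rates.

Take a Poisson measure $\mathcal M$ with intensity $dt\,\lambda(dx)\,dv$ on $[0,1]\times C\times(0,\infty)$. Let $\Pi$ consist of its points with $v\le1$. On $[0,t_0]$, build $\Pi^*$ in time order from the points with $v\le\rho_t(x)$. Complete $\Pi^*$ on $(t_0,1]$ according to its conditional law.

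*The final interval.* Centre the contributions of both processes on $(t_0,1]$ by $N^{-1/2}\lambda(g_u)$. By (M2) and bounded density, each has expected norm $O(N^{1/4}\sqrt{\log n})$.

*The rates.* Let $s=1-t\ge N^{-1/2}$, and let $V_t$ be the vector $(\partial_ip_s(Z_t)/p_s(Z_t))_i$. We claim that
$$\mathbb E|\rho_t(x)-1|\lesssim\frac{|x|}{\sqrt{sN}},\qquad\mathbb E|\rho_t(x)-1-V_t\cdot x|\lesssim\frac{|x|^2}{sN}.\tag{13}$$
We have $\mathbb P(Z_t=z)=w(z)p_s(z)$, where $w(z)=p_t(Nk-z)/p_1(Nk)$. For every shift $z'\in\beta\mathbb Z^d$ and $|\alpha|\le2$,
$$\sum_zw(z)\,|\partial^\alpha p_s(z-z')|\lesssim(sN)^{-|\alpha|/2}.$$
For $t\ge1/2$, this follows from $w=O(1)$ by summing (8). For $t<1/2$, it follows from $\sum w\asymp\sigma^d$ and the supremum bound in (8).

Now telescope along a shortest lattice path from $0$ to $x$. The difference $p_s(z-x)-p_s(z)$ is a sum of $|x|_1/\beta$ terms $\pm\beta\,\partial_ip_s(z-z')$. Telescoping once more, $p_s(z-x)-p_s(z)-\sum_ix_i\partial_ip_s(z)$ is a sum of at most $(|x|_1/\beta)^2$ terms $\pm\beta^2\partial_i\partial_jp_s(z-z')$. The shifts do not depend on $z$, so (13) follows.

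*The interval $[0,t_0]$.* The difference of the two contributions is
$$\int g_u(x)\big(\mathbf 1_{v\le\rho_t(x)}-\mathbf 1_{v\le1}\big)\,d\mathcal M=M(u)+\int_0^{t_0}\lambda\big(g_u(\rho_t-1)\big)\,dt,$$
where $M(u)$ is the compensated integral. By (M3), (13) and (1),
$$\mathbb E\|M\|_U^2\lesssim\log n\int_0^1\frac{\lambda(|x|^3)}{\sqrt{sN}}\,ds\lesssim\sqrt N\log n .$$
Since $\lambda(g_ux^{\mathsf T})=0$, we may replace $\rho_t-1$ by $\rho_t-1-V_t\cdot x$ in the drift term. By (13), its expected norm is
$$\lesssim\int_{N^{-1/2}}^1\frac{\lambda(|x|^3)}{sN}\,ds\lesssim\log n.\qquad∎$$

## 5. Gaussian approximation of the free process

**Proposition 4.** *There is a coupling with $\mathbb E\|(\Pi-\lambda)(f_u)-\sqrt N\,W(f_u)\|_U\lesssim\sqrt{N\beta\log n}$.*

*Proof.* Extend $\Pi$ and $W$ to $\hat C$, with intensity $\hat\lambda$ and control measure $\hat\mu_a$ respectively. For functions $\phi$ on $\hat B$, put
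$$Y(\phi)=(\Pi-\hat\lambda)(r\phi(z)),\qquad Z(\phi)=\sqrt N\,W(r\phi(z)).$$
Their variances are $\nu(\phi^2)$ and $\nu'(\phi^2)$, where $\nu(\phi)=\hat\lambda(r^2\phi)$ and $\nu'(\phi)=N\hat\mu_a(r^2\phi)$. The measure $\nu'$ is uniform on $\hat B$, with mass $\asymp N$.

Let $B_u=B\cap\{u\cdot z\ge0\}$ and $\phi_u(z)=z\mathbf 1_{B_u}(z)$. We must compare $Y(\phi_u)$ with $Z(\phi_u)$.

*Step 1: cells.* Bisect $\hat B$ repeatedly, cycling through its $d-1$ coordinates. Cells of generation $j$ have diameter $\ell_j\asymp2^{-j/(d-1)}$. Stop at the last generation $J$ with $\ell_J\ge K_0\beta$, and call its cells *leaves*. There are $O(\beta^{1-d})=O(N\beta)$ leaves.

Put $\varepsilon_j=\beta/\ell_j$. Lemma 1 and $|b-a|\lesssim\beta$ give, for every cell $Q$ of generation $j$,
$$|\nu(Q)-\nu'(Q)|+|\nu(\phi_u\mathbf 1_Q)-\nu'(\phi_u\mathbf 1_Q)|\lesssim\varepsilon_j\nu'(Q),\qquad\hat\lambda(r^4\mathbf 1_Q(z))\lesssim\nu'(Q).\tag{14}$$
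Fix the constant $K_0$ so large that $\frac12\le\nu(Q)/\nu'(Q)\le2$ for all cells.

For given $u$, call a cell *cut* if it meets the boundary of the convex set $B_u$ in the hyperplane. The cut cells of generation $j$ have total mass $O(N\ell_j)$, for either measure. On every other cell, $\phi_u$ oscillates by at most $\ell_j$.

Let $P$ and $P'$ denote averaging over leaves with respect to $\nu$ and $\nu'$. Then $\nu(|\phi_u-P\phi_u|^2)$ and $\nu'(|\phi_u-P'\phi_u|^2)$ are $O(N\beta)$. By (M2) and (M1), it suffices to compare $Y(P\phi_u)$ with $Z(P'\phi_u)$.

*Step 2: changing the Gaussian variances.* Let $(e_\iota)$ and $(e'_\iota)$ be the orthonormal Haar bases of the functions constant on leaves, in $L^2(\nu)$ and $L^2(\nu')$ respectively. Write $\langle\phi\rangle_Q$ for the $\nu$-average of $\phi$ on $Q$. The coefficients $\nu(\phi e_\iota)$ are $\nu(\hat B)^{1/2}\langle\phi\rangle_{\hat B}$ and, for each cell $Q$ with children $Q_0,Q_1$,
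$$\Big(\frac{\nu(Q_0)\nu(Q_1)}{\nu(Q)}\Big)^{1/2}\big(\langle\phi\rangle_{Q_0}-\langle\phi\rangle_{Q_1}\big).$$
The same formulas hold for $\nu'$. The variables $Z(e'_\iota)$ are independent standard Gaussians, and $Z(P'\phi)=\sum_\iota\nu'(\phi e'_\iota)Z(e'_\iota)$. Define
$$\tilde Z(\phi)=\sum_\iota\nu(\phi e_\iota)\,Z(e'_\iota).$$
For leaves $Q$, the variables $\tilde Z(\mathbf 1_Q)$ are independent, with laws $\mathcal N(0,\nu(Q))$.

By (14), the two coefficients of $\phi_u$ at a cell $Q$ of generation $j$ differ by $O(\varepsilon_j\nu'(Q)^{1/2})$. If $Q$ is not cut, both are also $O(\ell_j\nu'(Q)^{1/2})$. The coefficients of the constant functions differ by $O(\beta\sqrt N)$. Therefore
$$\mathbb E|\tilde Z(\phi_u)-Z(P'\phi_u)|^2\lesssim N\beta^2+N\sum_{j<J}\Big(\frac{\beta^2}{\ell_j}+\min\Big(\frac\beta{\ell_j},\ell_j\Big)^2\Big)\lesssim N\beta .$$
By (M1), it remains to compare $Y(P\phi_u)$ with $\tilde Z(\phi_u)$.

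*Step 3: coupling in each leaf.* We use Rio's inequality [R2] (see also [Bo]). If $S=\sum\xi_i$ is a sum of independent centred real variables with total variance $v$, then $S$ can be coupled with $S'\sim\mathcal N(0,v)$ so that
$$\mathbb E(S-S')^2\le K_1v^{-1}\sum\mathbb E\xi_i^4,$$
where $K_1$ is an absolute constant.

For any $m$, the variable $Y(\mathbf 1_Q)$ is a sum of $m$ independent, identically distributed, centred terms. Their fourth moments add up to $\hat\lambda(r^4\mathbf 1_Q)+3\nu(Q)^2/m$. Taking $m$ large and using (14), we get a coupling in which $D_Q=Y(\mathbf 1_Q)-\tilde Z(\mathbf 1_Q)$ satisfies $\mathbb ED_Q^2=O(1)$.

Given $W$, sample the variables $Y(\mathbf 1_Q)$ independently from these couplings. Then sample $\Pi$ over each leaf conditionally on $Y(\mathbf 1_Q)$. The resulting $\Pi$ has the correct law, and the $D_Q$ are independent and centred. By (M3),
$$\mathbb E\|Y(P\phi_u)-\tilde Z(\phi_u)\|_U^2=\mathbb E\Big\|\sum_Q\langle\phi_u\rangle_QD_Q\Big\|_U^2\lesssim N\beta\log n.\qquad∎$$

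## 6. Proofs of Theorem 1 and the Corollary

**Upper bound.** Glue the couplings of Propositions 3 and 4 along $\Pi$. Since $d\ge2$, we have $N^{1/4}\lesssim\sqrt{N\beta}$. Using (12) and $a/|a|\in U$, we obtain
$$\mathbb E\|(\Pi^*-\lambda)(f_u)-\sqrt N\,G(u)\|_U\lesssim\sqrt{N\beta\log n}.$$
Passing from $U$ to the whole sphere adds at most
$$(\Pi^*+\lambda)\big(|x|\mathbf 1_{|x|>\log^2n}\big)+\sqrt N\sup_{|u-v|\le n^{-4}}|G(u)-G(v)| .$$
This has expectation $O(1)$ by (1), (11) and the Hölder bound on $G$. Divide by $\beta$ and use (7) and $N/\beta=n$:
$$\mathbb E\|X_n(u)-\beta^{-1}\lambda(f_u)-\sigma G(u)\|\lesssim\sqrt{n\log n}.\tag{15}$$
As $G$ is centred, Jensen's inequality gives
$$\|\mathbb EX_n(u)-\beta^{-1}\lambda(f_u)\|\lesssim\sqrt{n\log n}.\tag{16}$$
This proves (a), since $\sqrt{n\log n}/\sigma=\sqrt{\beta\log n}\to0$.

**Lower bound.** The obstruction is a thin wedge next to a rational hyperplane, which contains too few lattice points. Fix $q\in\mathbb Z^d\setminus\{0\}$ such that $q^\perp$ meets $\operatorname{int}C$. For $0<\epsilon<1$ put $q'=q+\epsilon\beta a$. On $C$ we have $a\cdot(f_{q'}-f_q)=r\mathbf 1_D$, where
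$$D=\{x\in C:-\epsilon\beta r\le q\cdot x<0\}.$$
The base of $D$ is a slab of width $\asymp\epsilon\beta$, so $\mu(r^p\mathbf 1_D)\asymp\epsilon\beta$ for $p=2,4$.

If $x\in D\cap\beta\mathbb Z^d$, then $q\cdot x\le-\beta$, and hence $r\ge1/\epsilon$. By Lemma 1,
$$\lambda(r^2\mathbf 1_D)\le\epsilon^2\lambda(r^4\mathbf 1_D)\lesssim\epsilon^2N\beta .$$
By (7) and (11), the variable $a\cdot(X_n(q')-X_n(q))$ is within $K\epsilon\sqrt n$ of a constant in $L^1$.

On the other hand, $a\cdot(G(q')-G(q))$ is Gaussian with variance $\mu(r^2\mathbf 1_D)-O(\epsilon^2\beta^2)\gtrsim\epsilon\beta$. After multiplication by $\sigma$, it is at $L^1$ distance at least $c\sqrt{\epsilon n}$ from every constant.

Both $X_n(u)$ and $G(u)$ depend only on the direction of $u$. So in any coupling,
$$2|a|\,\mathbb E\|X_n-x_n-\sigma G\|\ge(c\sqrt\epsilon-K\epsilon)\sqrt n .$$
A small fixed $\epsilon$ gives (b). ∎

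**Proof of the Corollary.** Let $\bar T_n$ have support function $\mathbb Eh_n$. By (15), (16) and Lemma 1, both $T_n/n$ and $\bar T_n/n$ tend to $T_0$ in probability. Telescoping mixed volumes gives
$$\operatorname{vol}T_n-\operatorname{vol}\bar T_n=n^{d-1}\int(h_n-\mathbb Eh_n)\,dS_n .$$
Here $S_n$ is the average, over $0\le i<d$, of the mixed area measures of $i$ copies of $T_n/n$ and $d-1-i$ copies of $\bar T_n/n$.

These bodies are uniformly bounded, and mixed area measures are weakly continuous [Sc, §5.1]. So $S_n$ has bounded mass and tends in probability to the surface area measure $S$ of $T_0$. In the coupling of Theorem 1, it follows that
$$\frac{\operatorname{vol}T_n-\operatorname{vol}\bar T_n}{n^{d-1}\sigma}-\int u\cdot G(u)\,dS(u)\to0\quad\text{in }L^1 .$$
We may therefore centre at the mean.

The Gaussian integral is degenerate only if $x\mapsto\int\chi_u(x)\,dS(u)$ is linear on $C$. By subadditivity of $\chi_u$, this forces $u\cdot x$ not to change sign on $C$, for $S$-almost every $u$. Such normals support $T_0$ only at $0$ or $k$, so they have $S$-measure zero. Hence the limit is nondegenerate. ∎

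## 7. Proof of Theorem 2

In this section $C$ is closed, and $\operatorname{Err}$ refers to $D=C$. For rational polyhedral cones and smooth functions, the next lemma is the first Euler–Maclaurin correction (see [BV]). We need it for arbitrary convex cones.

**Lemma 5.** *Let $F_u=\chi_ue^{-a\cdot x}$. As $h\to0$, $h^{d-1}\operatorname{Err}_{F_u}(h)\to\frac12\varsigma(\chi_u)$, uniformly in $u\in S^{d-1}$.*

*Proof.* We first show that $h^{d-1}\operatorname{Err}_F(h)\to\frac12\varsigma_0(F)$ for smooth $F$ with compact support.

After a change of coordinates in $GL_d(\mathbb Z)$, we may assume $e_d\in\operatorname{int}C$. Then $C=\{(w,t):t\ge\varphi(w)\}$, where $\varphi:\mathbb R^{d-1}\to\mathbb R$ is convex and positively homogeneous. Put
$$I(w)=\int_{\varphi(w)}^\infty F(w,t)\,dt,\qquad H(w)=F(w,\varphi(w)),\qquad\psi(s)=\tfrac12-(\lceil s\rceil-s).$$
The midpoint rule in each vertical column gives
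$$h^d\sum_{x\in C\cap\mathbb Z^d}F(hx)=h^{d-1}\sum_{y\in\mathbb Z^{d-1}}I(hy)+h^d\sum_{y\in\mathbb Z^{d-1}}\psi(\varphi(y))H(hy)+O(h^2).$$

The first term is $\int_CF+o(h)$. To see this, take the grid cube of side $h$ containing $w$, and compare the value of $I$ at its centre with the average of $I$ over it. The difference is $O(h)$ because $I$ is Lipschitz. It is $o(h)$ whenever $I$ is differentiable at $w$. Dominated convergence applies.

For the second term, let $\psi_L(y)$ be the average of $\psi(\varphi(y+v))$ over $v\in\{1,\dots,L\}^{d-1}$. For fixed $L$, uniform continuity of $H$ gives
$$h^{d-1}\sum_y\psi(\varphi(y))H(hy)=\int\psi_L(\lfloor w/h\rfloor)H(w)\,dw+o(1).$$
Suppose $\varphi$ is differentiable at $w$, with gradient $p$, and put $y=\lfloor w/h\rfloor$. By homogeneity, $\varphi(y+v)-\varphi(y)\to p\cdot v$ for each $v$. There are two cases.

* Suppose $p\notin\mathbb Q^{d-1}$. Then the numbers $p\cdot v$ are equidistributed modulo 1, uniformly over translates. Squeeze $\psi$ between continuous periodic functions with integrals close to $0$. This gives $\lim_L\limsup_h|\psi_L(y)|=0$.
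* Suppose $p\in\mathbb Q^{d-1}$, with least common denominator $q$. Then $w$ lies in the convex set $\{w':\varphi(w')=p\cdot w'\}$. There are countably many such sets, and their boundaries are null. So we may assume that $w$ is an interior point, and then it lies under a rational facet. For small $h$ we have $\varphi(y+v)=p\cdot(y+v)$. The mean of $\psi$ over $q^{-1}\mathbb Z/\mathbb Z$ is $1/(2q)$, so $\lim_L\limsup_h|\psi_L(y)-1/(2q)|=0$.

On such a facet, $\varsigma_0=dw/q$. Letting $h\to0$ and then $L\to\infty$, bounded convergence proves the claim for smooth $F$.

Now let $C_h$ be the union of the cubes of side $h$ centred at the points of $C\cap h\mathbb Z^d$. Put $m_h=h^{-1}(\mathbf 1_{C_h}-\mathbf 1_C)\,dx$. This signed measure is carried by the $\sqrt d\,h$-neighbourhood of $\partial C$. Its total variation on a ball of radius $R\ge1$ is $O(R^{d-1})$. The midpoint rule gives
$$h^{d-1}\operatorname{Err}_F(h)=m_h(F)+O(h).$$
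This holds for smooth $F$ with compact support. It also holds uniformly for $F=F_u$. Indeed, a cube near $x$ has quadrature error $O(h^{d+2}e^{-c|x|})$ unless it meets $u^\perp$, in which case the error is $O(h^{d+1}e^{-c|x|})$.

Hence $m_h\to\frac12\varsigma_0$ vaguely. The functions $F_u$ are equicontinuous on compact sets and are $O(e^{-c|x|})$ near $C$. The Arzelà–Ascoli theorem gives the uniform convergence. ∎

Apply Lemma 5 to the terms $j\le J$ of (3), with parameter $a$. Bound the other terms by (4), and let $J\to\infty$. For $d\ge3$ we have $\sum\gamma(j)j^{1-d}=\zeta(d)/\zeta(d-1)$. For $d=2$ this series converges by partial summation, and its sum is $\lim_{s\downarrow1}\zeta(s+1)/\zeta(s)=0$.

Set $\kappa_2=0$, so that $\Delta=0$ when $d=2$. We obtain, uniformly in $u$,
$$\lambda_a(\chi_u)=Nh_0(u)+N\beta\kappa_d\,\varsigma(\chi_u)+o(N\beta).$$
Since $u\cdot x=\chi_u-\chi_{-u}$, it follows that
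$$\lambda_a(x)=Nk+N\beta\kappa_d\,\varsigma(x)+o(N\beta).\tag{17}$$
By (5) and (6), $b-a=\beta\kappa_d\Gamma^{-1}\varsigma(x)+o(\beta)$. A second use of (6) gives
$$\beta^{-1}\lambda(\chi_u)=nh_0(u)+N\Delta(u)+o(N).$$
Insert this in (15), noting that $\sqrt{n\log n}=o(N)$ and $\sigma/N=c_d^{-1/2}\beta^{d/2-1}$. We get
$$\mathbb E\Big\|\frac{h_n(u)-nh_0(u)}N-\Delta(u)-c_d^{-1/2}\beta^{d/2-1}\,u\cdot G(u)\Big\|\to0 .$$
This proves the convergence. The statement about distances follows from $\beta^{-1}d_H(T_n/n,T_0)=\|h_n-nh_0\|/N$.

It remains to decide when the limit vanishes. If $d=2$ and $u^\perp$ meets $\operatorname{int}C$, then $\chi_u$ is not linear on $C$, so $u\cdot G(u)$ is nondegenerate. If $d\ge3$ and there is no rational facet, then $\Delta=0$.

Suppose $d\ge3$ and $\Phi$ is a rational facet, with outer normal $u_0$. On $C$, the function $\epsilon^{-1}\chi_{u_0+\epsilon a}$ is at most $r$ and tends to $r\mathbf 1_\Phi$ as $\epsilon\downarrow0$. Since $u^{\mathsf T}\Gamma_u=\mu(\chi_ux^{\mathsf T})$ and $\mu(\Phi)=0$,
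$$\epsilon^{-1}\Delta(u_0+\epsilon a)\to\kappa_d\,\varsigma(r\mathbf 1_\Phi)>0.\qquad∎$$

## 8. Proof of Theorem 3

Here $a=(1,1)$ and $\Gamma=\begin{pmatrix}2&1\\1&2\end{pmatrix}$. The cones $\mathsf R^iC$ partition the directions. The edges of $\mathsf R^{-i}\mathcal P_n$ that lie in $C$ generate a zonotope with endpoint
$$m_i=(n-g_{i+1}-t_i,\ \ n-g_i+t_{i+1}).$$
Conversely, take $(g,t)\in\mathbb Z_{\ge0}^4\times\mathbb Z^4$ and four zonotopes in $C$ with these endpoints. Ordering their rotated generators by direction gives a unique convex lattice polygon in the square. This bijection includes points and segments. There are only $O(n^4)$ of those, among superpolynomially many polygons, so they do not matter.

By §3, the number of zonotopes with endpoint $m$ is proportional to $e^{\beta b\cdot m}p_1(\beta m)$. So the probability of $(g,t)$ is proportional to
$$\exp\Big(-\beta(b_1+b_2)\sum_ig_i+\beta(b_2-b_1)\sum_it_i\Big)\prod_i\sigma^2p_1(\beta m_i).\tag{18}$$

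For the closed quadrant, the saddle point lies on the diagonal by symmetry. Deleting the vertical ray changes $\lambda_b(x)$ by $O(\beta\sum_je^{-c\beta j})=O(1)$. By the Hessian bound in §2, this moves the saddle point by $O(1/N)$. Thus $\beta|b_2-b_1|=O(\beta^3)=o(1/\sigma)$.

By (8) and $1/\sigma=o(\beta)$, the expression (18) is therefore
$$\lesssim\exp\Big(-\beta\sum_ig_i-\frac1{2\sigma}\sum_i|t_i|\Big).$$
If $\beta g_i\to s_i$ and $t_i/\sigma\to r_i$, then by (9) it tends to $e^{-2\sum s_i}\prod_i\phi_\Gamma(-r_i,r_{i+1})$. Moreover,
$$\phi_\Gamma(-r_i,r_{i+1})\propto\exp\big(-\tfrac13(r_i^2+r_{i+1}^2+r_ir_{i+1})\big).$$
Dominated convergence proves the first assertion.

Given $(g,t)$, the four zonotopes are independent and uniform. By tightness, we may assume that $\beta g_i$ and $t_i/\sigma$ are bounded. Then $m_i/n=k+O(\beta)$, so the saddle point $b^{(i)}$ for the endpoint $m_i$ is $a+O(\beta)$. Apply (6), first with $u=a$ and then with general $u$:
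$$\beta^{-1}\big(\lambda_{b^{(i)}}(f_u)-\lambda(f_u)\big)=\Gamma_u\Gamma^{-1}(m_i-nk)+O(N\beta).$$
Here $N\beta=o(\sigma)$ and $m_i-nk=(-t_i,t_{i+1})+o(\sigma)$.

The law of $G$ is continuous in $k$, because its covariance is continuous and its Hölder bound is uniform. Applying (15) to each of the four zonotopes, and (16) to $X_n$, proves the second assertion. ∎
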